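\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,mathtools,hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\ninv}{\operatorname{ninv}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mult}{\operatorname{mult}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title[Foliations of numerical dimension one]{Non-vanishing implies abundance for foliations of numerical dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ff$ be a log canonical foliation on a non-uniruled projective klt variety, with $K_\Ff$ nef of numerical dimension one. We prove that either $K_\Ff$ is semi-ample or $\kappa(\Ff)=-\infty$. The dimension and the rank are arbitrary, and the leaves need not be algebraic. When $\kappa(\Ff)=-\infty$, we show that the failure of abundance comes from a Hodge bundle or from a foliation by curves. The corresponding dichotomy is false in every numerical dimension larger than one.
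\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are complex, and all boundaries have rational coefficients.

Our subject is the \emph{abundance problem} for foliations whose leaves are not assumed to be algebraic.

\medskip

\noindent\textbf{Abundance for foliations.} A foliation $\Ff$ is abundant if its Kodaira dimension $\kappa(\Ff)$ equals its numerical dimension $\nu(\Ff)$. Liu and Xu \cite{LX25a} deduced abundance for log canonical algebraically integrable foliations from abundance for klt pairs. The latter has since been proved in \cite{Ope26a}, with a second proof in \cite{HJL26}. What remains is the transcendental case, where abundance can fail and the problem is to understand how. The argument of \cite{LX25a} goes through the moduli space of the leaves, so it gives no information there.

\medskip

\noindent\textbf{Numerical dimension one.} On surfaces the answer is due to McQuillan and Brunella \cite{McQ08,Bru15}. Abundance can only fail when $\nu(\Ff)=1$, and their analysis of this case has two parts:
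\begin{enumerate}
\item if $\nu(\Ff)=1$ and $\kappa(\Ff)\geq 0$, then $\kappa(\Ff)=1$;
\item if $\nu(\Ff)=1$ and $\kappa(\Ff)=-\infty$, then $\Ff$ is a Hilbert modular foliation.
\end{enumerate}
The first part is a real restriction on canonical classes. An effective nef divisor of numerical dimension one need not have a moving multiple, even on a surface of general type (cf. \cite{Ued83}). For the canonical divisor of a variety, the same step is the subject of \cite{Miy88,Kaw92,LX25b}.

\medskip

\noindent\textbf{Main Theorems.} Our first theorem extends (1) to all dimensions and all ranks.

\begin{thm}\label{thm: main}
Let $X$ be a projective klt variety and $\Ff$ a log canonical foliation on $X$ such that $K_\Ff$ is nef and $\nu(\Ff)=1$. Assume that
\begin{enumerate}
\item $X$ is not uniruled, or
\item $K_X+mK_\Ff$ is big for some $m>0$.
\end{enumerate}
If $\kappa(\Ff)\geq 0$, then $K_\Ff$ is semi-ample.
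\end{thm}

The second theorem shows that the remaining case has two possible sources, whatever the rank.

\begin{thm}\label{thm: structure}
Let $X$ be a non-uniruled projective klt variety and $\Ff$ a log canonical foliation on $X$ such that $K_\Ff$ is nef, $\nu(\Ff)=1$, and $K_\Ff$ is not semi-ample. Then $\kappa(\Ff)=-\infty$. After a birational modification which is crepant for $K_\Ff$, there is a contraction $f\colon X\to\overline W$ such that $K_\Ff\sim_\Qq f^*L$, the divisor $K_X+mK_\Ff$ is the pullback of an ample $\Qq$-divisor for $m\gg0$, and $\Ff$ projects to a foliation $\Gg$ on $\overline W$. Let $\Ff_0$ be the part of $\Ff$ tangent to the fibers of $f$. One of the following holds.
\begin{enumerate}
\item Over a Zariski open subset of $\overline W$ and up to a finite cover, $K_{\Ff_0}$ is the pullback of a quotient line bundle of a Hodge bundle of the fibers, and the curvature form of this quotient represents a positive multiple of $L$.
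\item $\Gg$ has rank one and $L\sim_\Qq K_\Gg+N$, where $N\geq0$ and $L$ is numerically trivial on $\Supp N$.
\end{enumerate}
\end{thm}

Hilbert modular foliations on compact quotients of the bidisc belong to case (2). Case (1) also occurs, and Theorem \ref{thm: main} is sharp in two respects.

\begin{prop}\label{prop: examples}
There are foliations $\Ff$ of rank one on non-uniruled projective manifolds, with $K_\Ff$ nef, of each of the following kinds:
\begin{enumerate}
\item $\Ff$ is regular, $\kappa(\Ff)=0$, and $\nu(\Ff)$ is any prescribed integer $\geq2$;
\item $\Ff$ is regular and belongs to case (1) of Theorem \ref{thm: structure}, with $\Gg=0$;
\item $\Ff$ is not log canonical, $\kappa(\Ff)=0$, and $\nu(\Ff)=1$.
\end{enumerate}
\end{prop}

These results stop short of a full classification. We assume that $K_\Ff$ is nef, we treat uniruled varieties only under Theorem \ref{thm: main}(2), and we do not show that the two cases of Theorem \ref{thm: structure} come from Shimura varieties. Theorems \ref{thm: main}(1) and \ref{thm: structure} use the results collected in Theorem \ref{thm: mmp}, which are at present available as preprints. Theorem \ref{thm: main}(2) does not use them.

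\medskip

\noindent\textit{Sketch of the proof.} A $K_\Ff$-trivial MMP makes $K_X+mK_\Ff$ semi-ample and gives $f$. The general fiber has torsion canonical class, so the polyvector field $v$ defining $\Ff_0$ is parallel for the Ricci-flat metric. Its length is a semi-positive metric on $\Lambda:=L-K_\Gg$. Let $\theta$ be the curvature form. Using the Gauss--Manin connection along $\Gg$ and the theorem of Campana and P\u aun, we prove that $\Lambda\cdot L\cdot H^{\dim\overline W-2}=0$ for $H$ ample. Now suppose that $L\sim_\Qq D\geq0$.

If $\theta\neq0$, then a multiple of $\theta$ and $[D]$ are two positive currents in one class of square zero. Comparing them shows that $\ker\theta$ is a transversely K\"ahler foliation with a real first integral. If its leaves were recurrent, the Lie algebra of the algebraic monodromy group would have a non-zero abelian ideal. Deligne's semisimplicity theorem excludes this, so almost all leaves through a transversal disc are algebraic, and $D$ moves.

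If $\theta=0$, then the fibers do not vary along $\Gg$, and log canonicity gives $\Gg\neq0$. On a log canonical model of the base, the components of $D$ are of log general type. Semistability of their tangent sheaves forces $\Gg$ to be a foliation by curves transverse to $D$. Integrating a pluricanonical form of $\Gg$ along the leaves gives an equation for a multiple of a component of $D$, and again $D$ moves.

Several ingredients are borrowed. The holomorphic form dual to a $K$-trivial foliation appears in \cite{LPT18}. Koike \cite{Koi21} obtained a holomorphic foliation from two representatives of a semi-positive class. Closures of transverse isometry pseudogroups are used in \cite{Tou16,PRT22}. Integration of leafwise forms comes from the surface theory \cite{McQ08,Bru15}, and counting sections on thickenings of $D$ from \cite{Miy88,Kaw92}.

\medskip

\noindent\textit{Structure of the paper.} Section \ref{sec: prelim} lists the results we quote and proves a lemma on nef divisors. Section \ref{sec: cbf} constructs $f$, $\Gg$ and $\theta$. Sections \ref{sec: curved} and \ref{sec: flat} treat the cases $\theta\neq0$ and $\theta=0$. The statements above are proved in Section \ref{sec: proofs}.

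\section{Preliminaries}\label{sec: prelim}

\subsection{Foliations}
A foliation $\Ff$ on a normal variety $X$ is a saturated subsheaf $T_\Ff\subset T_X$ closed under the Lie bracket. We put $K_\Ff:=-\det T_\Ff$, so the conormal sheaf $N^*_\Ff$ has determinant $K_X-K_\Ff$. The foliation is \emph{log canonical} (lc) if $K_\Ff$ is $\Qq$-Cartier and every prime divisor $E$ over $X$ has discrepancy $a(E,\Ff)\geq0$ if it is invariant, and $a(E,\Ff)\geq-1$ otherwise. The non-invariant part of a divisor $\Theta$ is denoted by $\Theta^{\ninv}$.

\begin{thm}\label{thm: positivity}
Let $(Y,\Theta)$ be a projective lc pair of dimension $d$ and $\Hh\neq0$ a foliation on $Y$.
\begin{enumerate}
\item {\rm(\cite[Theorem 1.3]{CP19})} If $K_Y+\Theta$ is pseudo-effective, then $(K_\Hh+\Theta^{\ninv})\cdot A^{d-1}\geq0$ for every ample $A$.
\item {\rm(\cite[Theorem C]{GT22})} If $A:=K_Y+\Theta$ is ample, then
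$$(K_\Hh+\Theta^{\ninv})\cdot A^{d-1}\geq\frac{\rk\Hh}{d}A^d.$$
\item {\rm(\cite[Theorem 1.1]{CP19})} If $Y$ is smooth and $\mu_{\alpha,\min}(T_\Hh)>0$ for a movable class $\alpha$, then $\Hh$ is algebraically integrable.
\item {\rm(\cite[Section 4]{Dru17}, \cite[Section 3]{CP19})} If $(Y,\Theta)$ is log smooth, $\Hh$ is induced by a contraction with general fiber $R$, and $K_R+\Theta|_R$ is pseudo-effective, then $K_\Hh+\Theta$ is pseudo-effective.
\end{enumerate}
\end{thm}

In (1) and (2), $K_\Hh+\Theta^{\ninv}$ is the determinant of the quotient of the orbifold cotangent sheaf defined by $\Hh$. Part (1) is obtained by applying the cited theorem on a log resolution.

\subsection{The minimal model program}

\begin{thm}\label{thm: mmp}
Let $(X,B)$ be a projective klt pair and $M$ a nef $\Qq$-divisor on $X$.
\begin{enumerate}
\item {\rm(\cite{Ope26a}, \cite[Theorem 1.1]{HJL26})} Let $X\to Z$ be a morphism to a projective variety. If $K_X+B$ is pseudo-effective$/Z$, then $(X,B)$ has a good minimal model$/Z$. If $K_X+B$ is nef$/Z$, then it is semi-ample$/Z$.
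\item {\rm(\cite{Ope26b} or (1) and \cite{TX24}, together with \cite{HL22})} If $X$ is $\Qq$-factorial and $K_X+B+M$ is pseudo-effective, then a $(K_X+B+M)$-MMP with scaling of an ample divisor terminates with a minimal model.
\item {\rm(\cite{Ope26c})} If $K_X+B$ is pseudo-effective and $K_X+B+M$ is nef, then $K_X+B+M$ is numerically equivalent to a semi-ample $\Qq$-divisor.
\end{enumerate}
\end{thm}

Part (3) is needed only for Theorem \ref{thm: structure}. We also use that, for $M$ nef and $m\gg0$, every step of a $(K_X+B+mM)$-MMP is $M$-trivial \cite[Lemma 4.4]{BZ16}.

\subsection{Nef divisors of numerical dimension one}

Let $W$ be a normal $\Qq$-factorial projective variety of dimension $w\geq2$, let $H$ be ample, and let $L$ be a nef $\Qq$-divisor with $\nu(L)=1$. Put $\alpha:=L\cdot H^{w-2}$. This is a movable class, and $L\cdot\alpha=0$. A prime divisor $Z$ is called \emph{null} if $Z\cdot\alpha=0$, or equivalently if $L|_Z\equiv0$. If $L\sim_\Qq D\geq0$, then $Z$ is null exactly when it is contained in $\Supp D$ or disjoint from it.

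\begin{lem}\label{lem: null}
\begin{enumerate}
\item If $E\in N^1(W)_{\mathbb R}$ satisfies $E\cdot\alpha=0$ and $E^2\cdot H^{w-2}\geq0$, then $E$ is proportional to $L$.
\item If $\kappa(L)\geq0$ and there are infinitely many null divisors, then $L$ is semi-ample. This applies when $\kappa(L)\geq1$.
\item Let $T$ be a closed positive $(1,1)$-current on a resolution of $W$ whose class is proportional to the pullback of $L$. If $T$ is smooth on a Zariski open set, then $T\wedge T=0$ there.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is the Hodge index theorem. For (2), the null divisors of negative square give non-zero vectors with pairwise non-negative products in the negative definite space $L^\perp/L$. Hence there are finitely many. The other null divisors are proportional to $L$, so they are pairwise disjoint. By \cite[Theorem 2.1]{Tot00}, a resolution of $W$ has a contraction onto a curve whose fibers are proportional to $L$. The pullback of any $0\leq D\sim_\Qq L$ is vertical and nef, so it is pulled back from the curve by Zariski's lemma.

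For (3), restrict $T$ to a very general complete intersection surface. By \cite[Theorem 1.2]{Bou02}, the integral of $T\wedge T$ over the smooth locus of the restriction is at most the volume of its class, which is zero.
\end{proof}

\subsection{Families of $K$-trivial varieties}\label{subsec: norms}

Let $Y$ be a projective klt variety of dimension $d$ with $K_Y\sim_\Qq0$, with the singular Ricci-flat metric in an ample class $H$. We use the following facts from \cite[Theorems A and B]{GGK19} and \cite{Gue16}. Every holomorphic tensor $\tau$ on $Y_{\rm reg}$ is parallel, so its length $|\tau|$ is constant. The sheaf $T_Y$ is polystable. On a quasi-\'etale cover it is the sum of a trivial sheaf and of sheaves with holonomy $\mathrm{SU}$ or $\mathrm{Sp}$, so each of its direct summands has torsion determinant.

A reflexive $p$-form $\beta$ extends to any resolution \cite{GKKP11}. Since the metric has bounded potentials,
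\begin{equation}\label{eq: norm}
|\beta|^2=c\int_Y i^{p^2}\beta\wedge\overline\beta\wedge H^{d-p},
\end{equation}
where $c>0$ depends only on $p$, $d$ and $H^d$. If $v\neq0$ is a holomorphic $p$-vector field, then its metric dual is parallel, hence holomorphic. So there is a reflexive $p$-form $\eta$ with
\begin{equation}\label{eq: dual}
\eta(v)=1,\qquad |\eta|=|v|^{-1}.
\end{equation}
In particular $|v|$ is the norm of $v$ as a linear functional on $H^{p,0}$.

Now let $Y$ vary in a polarized family with a simultaneous resolution over a smooth quasi-projective base. Let $\mathbb T^p$ be the smallest rational sub-variation of Hodge structure of the $p$-th cohomology which contains $H^{p,0}$. Restriction to a resolution of a general complete intersection of dimension $p$ is injective on $H^{p,0}$ by \eqref{eq: norm}. It therefore embeds $\mathbb T^p$ in the primitive middle cohomology, and the pairing in \eqref{eq: norm} is a polarization of $\mathbb T^p$. Two polarizations differ by a flat endomorphism, whose eigenvalues are constant. Hence their Hodge norms are uniformly equivalent.

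Finally, we use two results of Deligne \cite[4.2.8, 4.2.9]{Del71}. The Zariski closure of the monodromy group of $\mathbb T^p$ has semisimple Lie algebra, and every complex sub-local system of rank one has finite monodromy.

\section{A canonical bundle formula}\label{sec: cbf}

Here we descend $K_\Ff$ to the base of a Calabi--Yau fibration and split it into two parts.

\subsection{The fibration}

\begin{lem}\label{lem: fiber}
Let $f\colon X\to\overline W$ be a contraction from a projective klt variety, with general fiber $Y$, and let $\Ff$ be a foliation with $K_\Ff$ $\Qq$-Cartier. Assume that $K_Y\sim_\Qq0$ and $K_\Ff|_Y\equiv0$. Put $T_{\Ff_0}:=T_\Ff\cap T_{X/\overline W}$. Then there is a foliation $\Gg$ on $\overline W$ such that $df(T_\Ff)=f^*T_\Gg$ along $Y$ outside a subset of codimension two, and
$K_{\Ff_0}|_Y\sim_\Qq K_\Ff|_Y\sim_\Qq0$.
\end{lem}
\begin{proof}
The sheaf $T_\Ff|_Y$ has degree zero. It is an extension of a subsheaf $Q$ of the trivial bundle $f^*T_{\overline W}|_Y$ by the subsheaf $T_{\Ff_0}|_Y$ of $T_Y$. Both have degree $\leq0$, so both have degree zero. Thus $Q$ is a constant subspace in codimension one. These subspaces define $T_\Gg$, which is involutive because its sections lift locally to $T_\Ff$. Moreover, $T_{\Ff_0}|_Y$ is a direct summand of $T_Y$, so its determinant is torsion.
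\end{proof}

\begin{prop}\label{prop: fibration}
Let $(X,\Ff)$ satisfy the hypotheses of Theorem \ref{thm: main} with $\kappa(\Ff)\geq0$, or those of Theorem \ref{thm: structure}. After replacing $X$ by a klt birational model, crepant for $K_\Ff$, there are a contraction $f\colon X\to\overline W$ and $\Qq$-Cartier $\Qq$-divisors $L,A$ on $\overline W$, with $A$ ample, such that
$$K_\Ff\sim_\Qq f^*L,\qquad K_X+mK_\Ff\sim_\Qq f^*A$$
for some $m>0$.
\end{prop}
\begin{proof}
Take a small $\Qq$-factorialization and run a $(K_X+m_0K_\Ff)$-MMP with scaling, where $m_0\gg0$. It is $K_\Ff$-trivial, so $X$ stays klt and $\Ff$ stays lc. It terminates by \cite{BCHM10} in the big case and by Theorem \ref{thm: mmp}(2) otherwise. So we may assume that $P_m:=K_X+mK_\Ff$ is nef for all $m\geq m_0$. For $m>m_0$, the $P_m$-trivial curves are those on which both $K_X$ and $K_\Ff$ vanish. If all these $P_m$ are semi-ample, then they define the same contraction and we are done. In the big case this follows from the base-point-free theorem.

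Suppose that $X$ is not uniruled and $K_\Ff\sim_\Qq D\geq0$. By Theorem \ref{thm: mmp}(1), $\kappa(K_X)\geq0$ and $K_X+\epsilon D$ is abundant for $0<\epsilon\ll1$. Up to $\Qq$-linear equivalence,
$$K_X+\epsilon D\leq P_m\leq\frac m\epsilon(K_X+\epsilon D).$$
So the $P_m$ are nef and abundant, all of the same numerical dimension. Since $2P_m-K_X=P_{2m}$, Kawamata's theorem \cite[Theorem 1.1]{Fuj11} shows that $P_m$ is semi-ample.

Suppose finally that $X$ is not uniruled and $\kappa(\Ff)=-\infty$. By Theorem \ref{thm: mmp}(3), there is a contraction $f$ for which the two relations hold numerically. By Theorem \ref{thm: mmp}(1), $K_X\sim_{\Qq,f}0$, so $\overline W$ has rational singularities \cite[Theorem 4.1]{Amb05}. By Lemma \ref{lem: fiber}, the numerically trivial divisor $K_\Ff-f^*L$ is torsion on a general fiber $Y$. The sequence $\operatorname{Alb}Y\to\operatorname{Alb}X\to\operatorname{Alb}\overline W$ is exact up to isogeny, so this divisor is a pullback up to $\Qq$-linear equivalence. We absorb it into $L$ and adjust $A$.
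\end{proof}

\subsection{The Hodge part}

\begin{nota}\label{nota: setting}
Let $f$ be as in Proposition \ref{prop: fibration}. Assume that $X$ is not uniruled, that $w:=\dim\overline W\geq2$, and that $f$ has relative dimension $d\geq1$. By \cite[Theorem 4.1]{Amb05} and \cite{BCHM10} there is a small $\Qq$-factorialization $W\to\overline W$. We keep the letters $L,A,\Gg$ for the pullbacks to $W$, and define $\alpha$ as in Lemma \ref{lem: null}. Let $p:=\rk\Ff_0$ and
$$\Lambda:=L-K_\Gg.$$

A \emph{frame} of a $\Qq$-Cartier $\Qq$-divisor $P$ is a $k$-th root of a local generator of $\Oo(kP)$, with $k$ divisible. Frames define tensors on quasi-\'etale cyclic covers, and the lengths of these tensors are single-valued. Over a small enough Zariski open set $U\subset W$, we pass to a connected quasi-\'etale cover of $f^{-1}(U)$ on which $K_X$ and $K_{\Ff_0}$ are trivial. It is a family as in Subsection \ref{subsec: norms} over a finite \'etale cover $U'\to U$. We shrink $U$ whenever convenient.

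Outside a subset of codimension two in $W$, the map $T_\Ff/T_{\Ff_0}\to f^*T_\Gg$ gives a regular map
$$\det T_\Ff\otimes f^*(\det T_\Gg)^{-1}\longrightarrow\det T_{\Ff_0}.$$
Thus a frame of $-\Lambda$ gives a $p$-vector field $v$, tangent to the fibers and without poles on $X$. Let $\Omega$ be the fiberwise volume form given by a frame of $A-mL-K_W$, a divisor which pulls back to $K_{X/W}$. Put $\omega:=\iota_v\Omega$. The lengths of these tensors are functions on $U$, and with the usual normalizations
\begin{equation}\label{eq: product}
|\omega|=|v|\,|\Omega|.
\end{equation}
We set $\theta:=dd^c\log|v|^2$. This real-analytic form on $U$ does not depend on the frame.
\end{nota}

The line $\Cc v$ is a holomorphic subbundle of $(H^{p,0})^*$, and $\theta$ is the curvature of the dual quotient of $H^{p,0}$. The polarization identifies $(H^{p,0})^*$ with the smooth subbundle $H^{0,p}$ of the flat bundle $\mathbb T^p_\Cc$. Then $\nabla v=\nabla'v+\nabla''v$, where $\nabla'v$ is a $(1,0)$-form with values in $H^{0,p}$ and $\nabla''v$ is a $(0,1)$-form with values in $H^{1,p-1}$. Up to a positive constant, Griffiths' curvature formula reads
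\begin{equation}\label{eq: griffiths}
\theta(\xi,\overline\xi)=\frac{|\nabla'_\xi v\bmod v|^2+|\nabla''_{\overline\xi}v|^2}{|v|^2}.
\end{equation}
Let $\Phi:=[v]$, an equivariant real-analytic map from the universal cover $\widetilde U$ of $U'$ to the projectivization of a fiber of $\mathbb T^p_\Cc$. By \eqref{eq: griffiths}, $\theta\geq0$ and
\begin{equation}\label{eq: kernel}
\ker d\Phi=\ker\theta.
\end{equation}

\begin{lem}\label{lem: psh}
The form $\theta$ extends to the curvature current $T\geq0$ of a singular metric on $\Lambda$. If $\theta=0$, then $T=[N]$ for a $\Qq$-divisor $0\leq N\sim_\Qq\Lambda$.
\end{lem}
\begin{proof}
It suffices to bound $|v|$ above near a general point of each prime divisor $\Gamma\subset W$. Let $E\subset X$ be a prime divisor dominating $\Gamma$, and let $H_X$ be a Fubini--Study form in the class of the polarization. On a small ball around a general point of $E$, the length $|v|_{H_X}$ is bounded. The nearby fibers $Y$ meet this ball in sets whose volume is bounded below. For $\eta$ as in \eqref{eq: dual} we have $|\eta|_{H_X}\geq|v|_{H_X}^{-1}$ pointwise. So \eqref{eq: norm} gives
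$$|v|^{-2}=|\eta|^2\geq c\int_Y|v|_{H_X}^{-2}H_X^d\geq c'>0.$$

If $\theta=0$, then $\Cc v$ is flat by \eqref{eq: griffiths}, so it has finite monodromy. Hence for $k$ divisible, the functions $|v|^k$ are the absolute values of the local expressions of a holomorphic section of $k\Lambda$ over $U$. By the bound just proved, this section extends to $W$.
\end{proof}

\subsection{Variation along the leaves}

Put $P:=A-(m+1)L$, so that $f^*P\sim_\Qq\det N_\Ff^*$. A frame of $P$ gives a form $\omega_\Ff$ defining $\Ff$. If $\sigma$ generates $\det N_\Gg^*$, then locally at a general point of $X$ we have $\omega_\Ff=f^*\sigma\wedge\widetilde\omega$. For compatible choices of frames, $\widetilde\omega$ restricts to $\omega$ on the fibers.

\begin{lem}\label{lem: leafwise}
Let $V$ be an analytic open subset of a resolution of $W$, lying over a Zariski open subset of $\overline W$ on which $P$ has a frame. Let $z\colon V\to\Cc^s$ be a submersion whose fibers are tangent to $\Gg$, and write $\sigma=\sum\sigma_Idz_I$ over $U$. Then for almost every fiber $R$ of $z$:
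\begin{enumerate}
\item $\log|\omega|$ is pluriharmonic on $R\cap U$;
\item each $|\sigma_I||\omega|$ is locally bounded above on $R$.
\end{enumerate}
\end{lem}
\begin{proof}
The form $\omega_\Ff$ is a reflexive form on a klt cyclic cover. By \cite{GKKP11} it is regular on a resolution $\widetilde X$, which we may assume maps to the given resolution of $W$. For almost every $R$, the map $z$ is a submersion along the preimage $\widetilde X_R$. Every term of $\omega_\Ff$ contains at least $\deg\sigma$ of the $dz_i$. So for $|I|=\deg\sigma$, the coefficient of $dz_I$ restricts to a well-defined holomorphic form $\omega_I$ on $\widetilde X_R$. On the fibers over $R\cap U$ it equals $\sigma_I\omega$. These fibers have constant volume for a K\"ahler metric on $\widetilde X$, so \eqref{eq: norm} gives (2).

Choose $I$ with $\omega_I\neq0$. Then $\omega_I$ defines the foliation $\Ff\cap T_{\widetilde X_R}$. The Gauss--Manin derivative of its class along a vector field $\xi$ on $R\cap U$ is represented by the restriction of $\iota_{\widetilde\xi}d\omega_I$ to the fiber. This is a holomorphic form which does not depend on the lift $\widetilde\xi$. At a general point we can take $\widetilde\xi$ tangent to $\Ff$, and integrability shows that the form is a multiple of $\omega$. Both forms are parallel, so the multiple is constant. Thus $\Cc\omega$ is a flat line along $R\cap U$, which gives (1).
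\end{proof}

\begin{prop}\label{prop: degree zero}
We have $\Lambda\cdot\alpha=0$.
\end{prop}
\begin{proof}
By Lemma \ref{lem: psh}, $\Lambda\cdot\alpha\geq0$. Suppose that the inequality is strict, so that $K_\Gg\cdot\alpha<0$. Pull $\alpha$ back to a resolution $\widetilde W$. The maximal destabilizing subsheaf of $T_\Gg$ has positive slope, so it is closed under the bracket and defines a foliation $\Hh$ with $K_\Hh\cdot\alpha<0$. By Theorem \ref{thm: positivity}(3), after further blow-ups $\Hh$ is induced by a contraction. Let $R$ be a very general fiber.

Apply Lemma \ref{lem: leafwise}, with $z$ given by local coordinates on the base of this contraction. For a suitable $I$, the functions $\log(|\sigma_I||\omega|)^2$ are the plurisubharmonic weights of a metric on $-P|_R$. So $((m+1)L-A)|_R$ is pseudo-effective, and $L|_R$ is big. Fix $k>0$ such that $K_R+kL|_R$ is big, and an ample divisor $H'$ on $\widetilde W$. Theorem \ref{thm: positivity}(4), applied to a general $\Theta\sim_\Qq kL+\epsilon H'$, shows that $K_\Hh+kL+\epsilon H'$ is pseudo-effective for all rational $\epsilon>0$. As $L\cdot\alpha=0$, we get $K_\Hh\cdot\alpha\geq0$, a contradiction.
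\end{proof}

\section{The case of non-zero curvature}\label{sec: curved}

\begin{prop}\label{prop: curved}
In Notation \ref{nota: setting}, assume that $\theta\neq0$. Then the trivial extension of $\theta$ to $W$ represents $cL$ for some $c>0$. If $\kappa(L)\geq0$, then $L$ is semi-ample.
\end{prop}
\begin{proof}
The trivial extension $T_0$ of $\theta$ is obtained from $T$ by removing its divisorial part. Its class is therefore nef on a very general complete intersection surface. By Proposition \ref{prop: degree zero}, $[T_0]\cdot\alpha=0$. Lemma \ref{lem: null}(1) gives $[T_0]\equiv cL$, and $c>0$ because $\theta\neq0$. From now on let $L\sim_\Qq D\geq0$, and remove $\Supp D$ from $U$.

\medskip

\noindent\textbf{Step 1.} We construct a transversely K\"ahler foliation with a real first integral.

On a resolution of $W$, the current $T_0/c$ is the curvature of a weight $\varphi$ on $\Oo(D)$. Let $s$ be the canonical section, and put $\chi:=\varphi-\log|s|^2$ and $u:=c\chi$. Then $u$ is a real-analytic function on $U$ with $dd^cu=\theta$. The weight $\log(e^\varphi+|s|^2)$ is also plurisubharmonic, and on $U$ its curvature is
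$$\frac{e^\chi}{1+e^\chi}\cdot\frac\theta c+\frac{e^\chi}{(1+e^\chi)^2}\,d\chi\wedge d^c\chi.$$
By Lemma \ref{lem: null}(3) this form has rank at most one. Hence $\theta$ is a multiple of $du\wedge d^cu$ wherever $du\neq0$.

We pull everything back to $U'$. On $\{du\neq0\}$, both $\partial u$ and $d(\partial u)$ are annihilated by $\ker\partial u$. So $\ker\partial u$ is tangent to a foliation $\mathcal N$ by complex hypersurfaces, and $u$, $\partial u$ and $\theta$ descend to its local leaf spaces. The form $\partial u$ determines the transverse complex structure. Thus holonomy maps are holomorphic and preserve $u$ and $\theta$. By \eqref{eq: kernel}, $\Phi$ is locally constant along the leaves.

\medskip

\noindent\textbf{Step 2.} We find a transversal disc which meets each leaf at most once.

Choose a point $x_0$ at which $du\neq0$ and $\theta\neq0$, and a small transversal disc $C$ through it. Fix a lift of $C$ to $\widetilde U$. Then $\theta$ is a K\"ahler form on $C$, and $\Phi|_C$ is an embedding. Let $\mathbb P(V)$ be the linear span of $\Phi(C)$. By analyticity it is also the span of $\Phi(\widetilde U)$, so the monodromy preserves it. Let $\mathfrak g$ be the Lie algebra of the real Zariski closure of the monodromy in $\mathrm{PGL}(V)$. It is a quotient of a semisimple Lie algebra, so it is semisimple.

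Suppose that no smaller disc around $x_0$ has the required property. Then there are points $x_k\neq x_k'$ of $C$, tending to $x_0$, with $x_k$ and $x_k'$ on the same leaf. A holonomy germ $h_k\colon(C,x_k)\to(C,x_k')$ commutes with the flows of the real-analytic vector fields $\operatorname{grad}u$ and $J\operatorname{grad}u$. These flows give charts of uniform size centered at $x_k$ and $x_k'$. Hence the $h_k$ extend analytically to a fixed neighborhood of $x_0$, where they converge to the identity. They satisfy
$$\Phi\circ h_k=\gamma_k\circ\Phi$$
for monodromy elements $1\neq\gamma_k\in\mathrm{PGL}(V)$. The image of this neighborhood contains a projective frame, so $\gamma_k\to1$. Let $a\in\mathfrak g$ be a limit point of $\log\gamma_k/\|\log\gamma_k\|$. Then $a\neq0$, and near $x_0$ it has the following property:
\begin{itemize}
\item[$(*)$] along $\Phi$, the vector field of $a$ on $\mathbb P(V)$ equals $d\Phi(\zeta)$ for a vector field $\zeta$ on the local leaf space with $\zeta(u)=0$ and $d(\iota_\zeta\theta)=0$.
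\end{itemize}
After clearing denominators, $(*)$ is a system of real-analytic identities on the connected manifold $\widetilde U$. So it holds wherever $du\neq0$ and $\theta\neq0$.

Let $\mathfrak a\subset\mathfrak g$ be the space of elements which satisfy $(*)$ at all such points. It is invariant under the monodromy, so it is an ideal. In local coordinates with $\theta=du\wedge dy$, the fields $\zeta$ in $(*)$ have the form $b(u)\partial_y$, so they commute. Also $\zeta$ determines $a$, again because $\Phi(C)$ contains a projective frame. Therefore $\mathfrak a$ is a non-zero abelian ideal of $\mathfrak g$, which is impossible.

\medskip

\noindent\textbf{Step 3.} We produce infinitely many null divisors.

Shrink $C$ as in Step 2, and let $\mathcal N_x$ be the leaf through $x\in C$. Measure volumes with a Fubini--Study form $H$ on $W$. By Fubini's theorem,
$$\int_C\vol(\mathcal N_x)\,\theta(x)\leq\int_{U'}\theta\wedge H^{w-1}<\infty.$$
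So for almost every $x$, the leaf $\mathcal N_x$ has finite volume and $u(x)$ is a regular value of $u$. The closure of such a leaf in $U'$ lies in $\{du\neq0\}$. Having finite volume, the leaf has only finitely many plaques in each small flow box, so it is closed in $U'$. By Bishop's theorem \cite{Bis64}, the closure $Z_x$ of its image in $W$ is an algebraic divisor.

The closed positive current $\int_C[Z_x]\,\theta(x)$ is at most $\deg(U'/U)\,T_0$. Since $[T_0]\cdot\alpha=0$, almost every $Z_x$ is null. There are infinitely many distinct $Z_x$, and Lemma \ref{lem: null}(2) applies.
\end{proof}

\section{The flat case}\label{sec: flat}

\subsection{Reduction to the base}

\begin{prop}\label{prop: flat}
In Notation \ref{nota: setting}, assume that $\theta=0$, and let $N$ be the divisor of Lemma \ref{lem: psh}. Then:
\begin{enumerate}
\item $L\sim_\Qq K_\Gg+N$, and the components of $N$ are null.
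\item There is a klt pair $(W,\Delta)$ with $K_W+\Delta\sim_\Qq A-mL$ and $\Delta^{\ninv}\leq N$.
\item $\Gg\neq0$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) follows from Proposition \ref{prop: degree zero}. For the rest, write $A-mL\sim_\Qq K_W+B+M$, where $B$ is the discriminant and $M$ the moduli part of $f$. Let $\Gamma=\{t=0\}$ be a prime divisor on $W$, and put $b:=\mult_\Gamma B$ and $\lambda:=\mult_\Gamma N$. Thus $1-b$ is the lc threshold of $f^*\Gamma$ over the generic point of $\Gamma$. We integrate $\Omega\wedge\overline\Omega$ over the fibers in local coordinates on a log resolution. Near a general point of $\Gamma$ this gives, for some $k$,
\begin{equation}\label{eq: growth}
|t|^{-b}\lesssim|\Omega|\lesssim|t|^{-b}\bigl|\log|t|\bigr|^k,\qquad\text{while}\qquad |v|\asymp|t|^\lambda.
\end{equation}

\medskip

\noindent\textbf{Step 1.} We show that $B^{\ninv}\leq N$.

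Suppose that $\Gamma$ is not $\Gg$-invariant. Near a general point of $\Gamma$, the foliation $\Gg$ is given by a submersion $z$ whose fibers are transverse to $\Gamma$. By Lemma \ref{lem: leafwise}(2), $|\omega|$ is locally bounded on almost every leaf. Then \eqref{eq: product} and \eqref{eq: growth} give $b\leq\lambda$.

\medskip

\noindent\textbf{Step 2.} We represent $M$ by an invariant divisor.

By \cite[Theorem 3.3]{Amb05}, there are a resolution $\widetilde W\to W$ and a contraction $g\colon\widetilde W\to Z$ such that the moduli b-divisor descends to $\widetilde W$, where it is the pullback of a nef and big $\Qq$-divisor on $Z$. The form $\theta_M:=-dd^c\log|\Omega|^2$ is semi-positive. The integrals of its powers compute the intersection numbers of the moduli part, by \cite[Section 5]{Kol87} applied on a cover with unipotent monodromy. So $\theta_M$ has generic rank $\dim Z$ and vanishes on a general fiber of $g$. Hence $\ker\theta_M=T_{\widetilde W/Z}$ at a general point.

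By \eqref{eq: product} and Lemma \ref{lem: leafwise}(1), $\theta_M$ vanishes on $T_\Gg$. Thus $\Gg$ is tangent to the fibers of $g$, and every $g$-vertical prime divisor is $\Gg$-invariant. Write the nef and big divisor on $Z$ as a general ample $\Qq$-divisor plus a sufficiently small effective one. Pull it back to $\widetilde W$ and push it forward to $W$. As in \cite[Theorem 4.1]{Amb05}, we get $0\leq\Delta_M\sim_\Qq M$ such that $(W,B+\Delta_M)$ is klt. Its components are invariant, so $\Delta:=B+\Delta_M$ satisfies (2).

\medskip

\noindent\textbf{Step 3.} We prove (3), using that $\Ff$ is lc.

Suppose that $\Gg=0$. Then $\Ff=\Ff_0$, and $v$ generates $\det T_\Ff$. Let $\Gamma$ be any prime divisor on $W$. On a log resolution $\widetilde X$ of $X$, let $E$ be a divisor dominating $\Gamma$ which computes the lc threshold. Near a general point of $E$ choose coordinates with $t=x^e$, and let $y_1,\dots,y_d$ be the coordinates along the fibers. The coefficient of $\Omega$ with respect to $dy_1\wedge\dots\wedge dy_d$ has size $|t|^{-b}$.

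The divisor $E$ is $\Ff$-invariant, so $a(E,\Ff)\geq0$. We have $v=x^{-a(E,\Ff)}\widetilde v$, where $\widetilde v$ is a polyvector field in the $\partial_{y_i}$ which does not vanish at our point. So some coefficient of $\omega=\iota_v\Omega$ has size at least $|t|^{-b}$ there. Take a smooth projective model of the cover in Notation \ref{nota: setting} which dominates $\widetilde X$, with a K\"ahler form in an ample class. The fiberwise $L^2$ norm of $\omega$ for this form is $\gtrsim|t|^{-b}$. It is the Hodge norm for a polarization of $\mathbb T^{d-p}$, so it is uniformly equivalent to $|\omega|$. By \eqref{eq: product} and \eqref{eq: growth}, $|v|\gtrsim|\log|t||^{-k}$, and so $\lambda=0$. Thus $L\sim_\Qq N=0$, contradicting $\nu(L)=1$.
\end{proof}

\subsection{Transversality}

\begin{prop}\label{prop: transverse}
Let $(W,\Delta)$ be a $\Qq$-factorial projective klt pair of dimension $w\geq2$. Let $D\geq0$ be a nef $\Qq$-divisor with $\nu(D)=1$ such that $K_W+\Delta+mD$ is big for some $m$. Let $\Gg\neq0$ be a foliation with $K_\Gg\sim_\Qq D-N$, where $N\geq\Delta^{\ninv}$ and the components of $N$ are null. Assume that
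\begin{enumerate}
\item $K_W+\Delta$ is pseudo-effective, or
\item $N=0$ and $\Gg$ is lc.
\end{enumerate}
Then $D$ is semi-ample.
\end{prop}
\begin{proof}
By Lemma \ref{lem: null}(2) it suffices to show that $\kappa(D)\geq1$.

\medskip

\noindent\textbf{Step 1.} We pass to a log canonical model.

Raise the coefficients of $\Delta$ along $\Supp D$ to $1$, and take a $\Qq$-factorial dlt modification $\mu\colon(W_1,\Delta_1)\to W$ of the resulting pair \cite[Theorem 3.1]{KK10}. Here $\Delta_1$ is the strict transform of the new boundary plus the reduced exceptional divisor. All exceptional divisors lie over $\Supp D$, so $\lfloor\Delta_1\rfloor=\Supp\mu^*D$. For $0<\epsilon\ll1$ the pair $(W_1,\Delta_1-\epsilon\mu^*D)$ is klt, and its log canonical divisor is at least $\mu^*(K_W+\Delta)$.

For $m\gg0$, the divisor $K_{W_1}+\Delta_1+m\mu^*D$ is big, and it is the sum of this klt divisor and a nef one. By \cite{BCHM10} and the base-point-free theorem, it becomes semi-ample after a $\mu^*D$-trivial MMP. As in Proposition \ref{prop: fibration}, its ample model is independent of $m\gg0$, and $D$ descends to it. We rename this model $W$. Write $D=\sum m_i\Gamma_i$ and $S:=\sum\Gamma_i$. We now have:
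\begin{itemize}
\item $(W,S+\Delta')$ is lc, and $A:=K_W+S+\Delta'+mD$ is ample;
\item $(W,S+\Delta'-\epsilon D)$ is klt, and its log canonical divisor is pseudo-effective in case (1);
\item $K_\Gg\sim_\Qq\sum c_i\Gamma_i-N'$, where $N'\geq\Delta'^{\ninv}$ is disjoint from $S$.
\end{itemize}
Here $\Delta'$ and $N'$ are the transforms of the parts of $\Delta$ and $N$ outside $\Supp D$. The divisor $N'$ is disjoint from $S$ because its components are still null. In particular, every component of $\Delta'$ which meets $S$ is invariant.

\medskip

\noindent\textbf{Step 2.} We show that $\Gg$ has rank one and is transverse to $S$ in codimension two.

Outside a closed set of codimension three, $W$ is locally the quotient of a manifold by a finite group acting freely in codimension one \cite[Proposition 9.3]{GKKP11}. After enlarging this set, the preimage of $S$ has normal crossings in these charts, because the pair is lc. We work in the charts. Degrees are computed on a general complete intersection of members of a multiple of $A$, which avoids the discarded set.

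Let $\mathcal E:=T_\Gg\cap T_W(-\log S)$. Near $S$ we have
$$-\det\mathcal E=K_\Gg+S^{\ninv}\sim_\Qq\sum b_i\Gamma_i$$
for some rational numbers $b_i$. Fix a connected component of $S$, and choose in it $\Gamma=\Gamma_j$ with $b_j/m_j$ maximal. Since $D|_\Gamma\equiv0$,
\begin{equation}\label{eq: degree}
\deg\mathcal E|_\Gamma=\sum_{i\neq j}\Bigl(\frac{b_j}{m_j}m_i-b_i\Bigr)\Gamma_i\cdot\Gamma\cdot A^{w-2}\geq0.
\end{equation}
On a local branch $\widehat\Gamma=\{t=0\}$ of $\Gamma$, the kernel of $T_W(-\log S)|_{\widehat\Gamma}\to T_{\widehat\Gamma}$ is trivial, with the canonical generator $t\partial_t$. Let $\mathcal I$ be the image of $\mathcal E$ under this map. By \eqref{eq: degree}, $\deg\mathcal I\geq0$.

Suppose that $\mathcal I\neq0$. It defines a foliation $\Hh$ on the normalization $\Gamma^\nu$. Let $(\Gamma^\nu,\Theta)$ be the lc pair given by adjunction, so that $K_{\Gamma^\nu}+\Theta\equiv A|_{\Gamma^\nu}$ is ample. Let $\widehat\Theta$ be the restriction to $\widehat\Gamma$ of the other branches of $S+\Delta'$, and let $\widehat\Hh$ be the induced foliation on $\widehat\Gamma$. By the Riemann--Hurwitz formula, $K_\Hh+\Theta^{\ninv}$ pulls back to $K_{\widehat\Hh}+\widehat\Theta^{\ninv}$. The coefficients of $\widehat\Theta$ are at most one. The sheaf $\mathcal I$ is tangent to all its components, because near $S$ the sheaf $\mathcal E$ is tangent to all components of $S+\Delta'$. Hence
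$$(K_\Hh+\Theta^{\ninv})\cdot A^{w-2}\leq-\deg\mathcal I\leq0.$$
This contradicts Theorem \ref{thm: positivity}(2).

So $\mathcal I=0$. As $\mathcal E$ is saturated in $T_W(-\log S)$, it has rank one and $\mathcal E|_{\widehat\Gamma}$ injects into $\Oo\cdot t\partial_t$. By \eqref{eq: degree}, this injection is an isomorphism in codimension one on $\widehat\Gamma$, and equality holds in \eqref{eq: degree}. Therefore, outside a set of codimension three in $W$, the sheaf $\mathcal E$ is generated along $\widehat\Gamma$ by $t\xi$, where the vector field $\xi$ is transverse to $\widehat\Gamma$ and tangent to every other branch of $S$. In particular $\Gamma$ is not invariant.

Suppose that another branch of $S$ meets $\widehat\Gamma$ in codimension two. It is invariant, being tangent to $\xi$. But equality in \eqref{eq: degree} shows that it also has the maximal ratio $b_i/m_i$, so it is not invariant by what we have just proved. Thus there is no such branch. Now $W$ is Cohen--Macaulay and $D$ is $\Qq$-Cartier, so each connected component of $S$ is connected in codimension one. It follows that the $\Gamma_i$ are pairwise disjoint, and that $\Gg$ is regular and transverse to each of them in the charts, outside a set $Z\subset W$ of codimension at least three.

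\medskip

\noindent\textbf{Step 3.} We show that $c_i>-1$ for some $i$.

In case (2) we can take $c_i=m_i+a_i$, where $a_i\geq-1$ is the discrepancy of $\Gamma_i$ with respect to the original foliation. In case (1), Theorem \ref{thm: positivity}(1) gives
$$\Bigl(\sum(c_i+1-\epsilon m_i)\Gamma_i-(N'-\Delta'^{\ninv})\Bigr)\cdot A^{w-1}\geq0,$$
and the claim follows.

\medskip

\noindent\textbf{Step 4.} We integrate along the leaves.

Fix $\Gamma=\Gamma_i$ with $c:=c_i>-1$. For $k$ divisible, $\Gamma':=k(c+1)\Gamma$ is Cartier and $kK_\Gg$ has a rational section $\vartheta$ whose divisor near $\Gamma$ is $kc\Gamma$. In a chart at a point of $\Gamma\setminus Z$, choose coordinates such that $\widehat\Gamma=\{t=0\}$ and $\partial_t$ generates $T_\Gg$. Then $\vartheta=t^{kc}h\,dt^{\otimes k}$ with $h$ a unit, and
$$\phi:=\Bigl(\int_0^t\vartheta^{1/k}\Bigr)^k=t^{k(c+1)}\cdot(\text{unit}).$$
The integral is taken along the leaves, starting from $\widehat\Gamma$, and it converges because $c>-1$. The function $\phi$ does not depend on the coordinates or on the root. So it is a holomorphic equation for $\Gamma'$ in a neighborhood of $\Gamma\setminus Z$.

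Thus $\phi^{-1},\dots,\phi^{-j}$ give linearly independent sections of $\Oo_W(j\Gamma')/\Oo_W$ outside $Z$. This sheaf is Cohen--Macaulay, and $Z$ has codimension at least two in its support. So the sections extend, and they are algebraic by GAGA. Hence
$$h^0(W,j\Gamma')\geq j+1-h^1(W,\Oo_W)$$
for all $j$, and $\kappa(D)\geq1$.
\end{proof}

\section{Proof of the main theorems}\label{sec: proofs}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Take $f\colon X\to\overline W$ as in Proposition \ref{prop: fibration}. Then $L$ is nef, $\nu(L)=1$, and $L\sim_\Qq D\geq0$. It suffices to show that $L$ is semi-ample. This is clear if $\overline W$ is a curve, so let $\dim\overline W\geq2$.

If $f$ is birational, which is the case under assumption (2), then $\overline W$ is klt, $\Gg=f_*\Ff$ is lc, and $K_\Gg\sim_\Qq L$. We apply Proposition \ref{prop: transverse}(2) on a small $\Qq$-factorialization, with $\Delta=0$.

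Otherwise we are in the situation of Notation \ref{nota: setting}. If $\theta\neq0$, we use Proposition \ref{prop: curved}. If $\theta=0$, take $N$ and $\Delta$ from Proposition \ref{prop: flat}. The divisor $K_W+\Delta$ is pseudo-effective because $K_X$ is. So Proposition \ref{prop: transverse}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: structure}]
By Theorem \ref{thm: main}, $\kappa(\Ff)=-\infty$. Take $f$ and $\Gg$ from Proposition \ref{prop: fibration} and Lemma \ref{lem: fiber}. Since $L$ is not semi-ample, $w:=\dim\overline W\geq2$. If $f$ is not birational and $\theta\neq0$, then case (1) holds by Proposition \ref{prop: curved}.

Otherwise the conclusions of Proposition \ref{prop: flat} hold on a small $\Qq$-factorialization $W$; when $f$ is birational we take $N=\Delta=0$. It remains to bound the rank of $\Gg$. Let $k>0$, put $A_k:=A+kL$, and let $\Theta\sim_\Qq(m+k)L+\epsilon H$ be general, with $H$ ample. Apply Theorem \ref{thm: positivity}(2) to $(W,\Delta+\Theta)$, use $\Delta^{\ninv}\leq N$, and let $\epsilon\to0$. We obtain
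$$(m+k+1)\,L\cdot A_k^{w-1}\geq\frac{\rk\Gg}wA_k^w.$$
Since $\nu(L)=1$, we have $L\cdot A_k^{w-1}=L\cdot A^{w-1}>0$ and $A_k^w=A^w+wk\,L\cdot A^{w-1}$. Letting $k\to\infty$ gives $\rk\Gg\leq1$. So case (2) holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: examples}]
Let $S$ be a compact Shimura surface, of sufficiently high level, attached to a totally indefinite quaternion division algebra over a real quadratic field. Let $\mathcal A\to S$ be the universal abelian fourfold. Its Hodge bundle has a direct summand $\ell$ of rank one such that $2\ell$ is $\Qq$-linearly equivalent to the canonical divisor of one of the two Hilbert modular foliations. So $\ell$ is nef, $\nu(\ell)=1$, and $\kappa(\ell)=-\infty$ \cite{Bru15}.

For (2), the inclusion $\ell^{-1}\subset\operatorname{Lie}\mathcal A$ defines a regular foliation on $\mathcal A$ which is tangent to the fibers. Its canonical class is the pullback of $\ell$, and $f$ is the projection to $S$.

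For (1), let $a\geq1$, let $E$ be an elliptic curve, and let $\mathcal B$ be the product of $E$ with the $a$-th fiber power of $\mathcal A$. The nef bundle $\mathcal V:=\Oo_S\oplus\ell^{\oplus a}$ is a summand of the Hodge bundle of $\mathcal B\to S$. Let $\xi$ be the tautological quotient line bundle on $\mathbb P(\mathcal V)$. We have $h^0(\operatorname{Sym}^k\mathcal V)=1$ for all $k$, so $\kappa(\xi)=0$. Since $\ell^2=0$, we have $\xi^{a+1}\equiv a\,\xi^a\cdot\ell\not\equiv0$ and $\xi^{a+2}=0$, so $\nu(\xi)=a+1$. Choose a finite cover $Y\to\mathbb P(\mathcal V)$ with $Y$ smooth and of general type. Then $X:=\mathcal B\times_SY$ is not uniruled, and the pullback of $\xi^{-1}$ is a subbundle of $T_{X/Y}$. This is the required foliation.

For (3), let $\Gamma_0$ be the section of square zero on Serre's ruled surface over an elliptic curve. It is nef, with $\nu(\Gamma_0)=1$ and $\kappa(\Gamma_0)=0$. Choose a finite cover by a smooth surface $W$ of general type on which $\Gamma_0$ pulls back to a smooth divisor $\{s=0\}\sim6M$. The Weierstrass fibration $f\colon X\to W$ given by $y^2=x^3+s$ has smooth, non-uniruled total space and reduced fibers. The foliation induced by $f$ has $K_\Ff\sim K_{X/W}\sim f^*M$, so $\nu(\Ff)=1$ and $\kappa(\Ff)=0$. It is not lc, since its generator has nilpotent linear part at the cusps of the fibers.
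\end{proof}

\end{document}
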